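# A short proof that graphs of bounded degree and treewidth have linear size-Ramsey number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamčev, Liebenau, Wood and Yepremyan proved that graphs of bounded degree and bounded treewidth have linear size-Ramsey number. We give a half-page reduction of their theorem to the classical case of trees. We place copies of a bipartite expander end to end and turn every path across them into a clique. Ramsey's theorem and two uses of the pigeonhole principle then finish the proof. The argument works for any number of colours and for hypergraphs, and it gives a universal host of bounded degree. We also prove the two classical facts about trees that it uses.

## 1. Introduction

The *$q$-colour size-Ramsey number* $\hat r_q(H)$ is the least number of edges in a graph $G$ such that every $q$-colouring of $E(G)$ contains a monochromatic copy of $H$. We give a new proof of the following theorem.

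**Theorem 1.** *For all positive integers $q,\Delta,w$ there is a constant $c$ such that for every $n\ge 1$ there is a graph $G$, with at most $cn$ vertices and maximum degree at most $c$, that has the following property. In every $q$-colouring of $E(G)$, one colour class contains every graph with at most $n$ vertices, maximum degree at most $\Delta$ and treewidth at most $w$.*

In particular, $\hat r_q(H)\le c^2|V(H)|$ for every $H$ of maximum degree at most $\Delta$ and treewidth at most $w$. The case $q=2$ gives the main theorem of Kamčev, Liebenau, Wood and Yepremyan [11, Theorem 1.1]. It also gives their off-diagonal, universal strengthening [11, Theorem 1.2], since a single colour class contains all the target graphs.

### Previous work

Linear size-Ramsey bounds were proved for paths by Beck [1] and for bounded-degree trees by Friedman and Pippenger [7]. For powers of paths they were proved by Clemens et al. [3] in two colours and by Han et al. [8] in any number of colours. Horn, Milans and Rödl [9] found bounded-degree hosts for clique blow-ups of bounded-degree trees, without a linear bound on the order of the host.

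I know of three proofs of the linear bound for bounded degree and treewidth. Each uses a clique blow-up of a power of an expander as the host.

* **Kamčev, Liebenau, Wood and Yepremyan [11]** treat two colours. They define an auxiliary colouring and prove a dichotomy between blue trees and red complete multipartite graphs. The blue case needs an embedding lemma for truncated trees. The red case needs iterated matchings, the Kővári–Sós–Turán theorem and the Lovász Local Lemma.
* **Berger, Kohayakawa, Maesaka, Martins, Mendonça, Mota and Parczyk [2]** treat any number of colours. They run a similar dichotomy inside an induction on the number of colours, maintaining a pseudorandom graph of large girth.
* **Letzter, Pokrovskiy and Yepremyan [12]** extend the result to hypergraphs and long subdivisions, using an iteration based on Ramsey theorems for ordered trees.

Hunter and Sudakov [10] give a short proof of an induced version, but it uses [2] as a black box. Draganić et al. [6] obtain bounds when the treewidth grows with $n$.

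### What is new

The contribution is the host graph and the proof in Section 2; the statement of Theorem 1 is known. The proof has no case distinction, auxiliary colouring, induction on colours or lifting from a blow-up. It uses two classical facts, versions of which are also inputs to [11] and [2], and replaces everything else in those proofs by two averaging steps. We prove both facts in Sections 3 and 4, so the only result of substance quoted without proof is Ramsey's theorem.

Applying Ramsey's theorem to many small cliques and averaging is an old idea. As I recall it, the argument of [9] also does this with transversal cliques in a multipartite host, and I claim no novelty for that general scheme. The point here is that concatenating expanders realises it on $O(n)$ vertices.

### The two classical facts

An *$(n,d)$-tree* is a tree with at most $n$ vertices and maximum degree at most $d$. The graph $T\boxtimes K_k$ is obtained from $T$ by replacing each vertex by a $k$-clique and each edge by a complete bipartite graph.

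Permutations $\pi_1,\dots,\pi_D$ of $[N]=\{1,\dots,N\}$ define a bipartite multigraph $X$ on a left and a right copy of $[N]$. For each $x\in[N]$ and $a\in[D]$, an edge with *label* $a$ joins the left vertex $x$ to the right vertex $\pi_a(x)$. Thus $X$ has $DN$ edges, and the edges with any one label form a perfect matching. Edges are always counted with multiplicity.

**Fact A** (Friedman–Pippenger [7], up to constants and the choice of expander). *Let $d,n\ge1$ be integers and let $0<\delta\le 1$. Put $D=\lceil 8(d+2)/\delta\rceil$ and $N=42(d+2)D^2n$. The permutations can be chosen so that every subgraph of $X$ with at least $\delta DN$ edges contains every $(n,d)$-tree.*

**Fact B** (Ding–Oporowski [5]; see also Wood [13]). *For all $\Delta,w\ge 1$ there are $k,d$ such that every graph with at most $n$ vertices, maximum degree at most $\Delta$ and treewidth at most $w$ is a subgraph of $T\boxtimes K_k$ for some $(n,d)$-tree $T$.*

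## 2. The proof

By Fact B, Theorem 1 follows from the next statement.

**Theorem 2.** *For all positive integers $q,k,d$ there is a constant $c$ such that for every $n\ge1$ there is a graph $G$, with at most $cn$ vertices and maximum degree at most $c$, that has the following property. In every $q$-colouring of $E(G)$, one colour class contains $T\boxtimes K_k$ for every $(n,d)$-tree $T$.*

**Proof.** By Ramsey's theorem, choose $R$ such that every $q$-colouring of $E(K_R)$ contains a monochromatic $K_{2k}$. Put $\delta=1/\big(q\binom{R}{2k}\big)$, and take $D$, $N$ and $X$ from Fact A.

*The host.* Take disjoint copies $V_1,\dots,V_R$ of $[N]$. For each $i<R$, place a copy of $X$ with left side $V_i$ and right side $V_{i+1}$. A *thread* is a path $v_1v_2\dots v_R$ in this multigraph with $v_i\in V_i$ for all $i$. Parallel edges give different threads.

A thread is specified by its vertex in any one layer and by the labels $a_1,\dots,a_{R-1}$ of its edges, and these can be chosen freely. So there are $ND^{R-1}$ threads, and each vertex lies on $D^{R-1}$ of them.

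Let $G$ be the simple graph on $V_1\cup\dots\cup V_R$ in which two vertices are adjacent if they lie on a common thread. It has $RN$ vertices and maximum degree less than $RD^{R-1}$. These bounds have the required form, because $R$, $D$ and $N/n$ depend only on $q,k,d$.

Now fix a $q$-colouring of $E(G)$.

*First pigeonhole: fix a colour and $2k$ layers.* Each thread spans a $K_R$ in $G$, and so contains a monochromatic $K_{2k}$. There are $1/\delta$ possibilities for the colour of this clique and the set of layers it occupies. Hence there are a colour, say red, and indices $i_1<\dots<i_{2k}$ such that, for at least $\delta ND^{R-1}$ threads, the vertices $v_{i_1},\dots,v_{i_{2k}}$ form a red clique. Call these threads *good*, and put $m=i_k$.

*Second pigeonhole: fix all labels but one.* There are $D^{R-2}$ choices for the labels $(a_i)_{i\ne m}$. Fix a choice shared by at least $\delta DN$ good threads.

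For each $i\neq m$, the label $a_i$ selects a perfect matching between $V_i$ and $V_{i+1}$. These matchings partition $V_1\cup\dots\cup V_m$ into disjoint paths $P_u$, one ending at each $u\in V_m$. Likewise they partition $V_{m+1}\cup\dots\cup V_R$ into disjoint paths $P_v$, one starting at each $v\in V_{m+1}$. For $x\in V_m\cup V_{m+1}$, let
$$A_x=V(P_x)\cap (V_{i_1}\cup\dots\cup V_{i_{2k}}).$$
The sets $A_x$ are pairwise disjoint. Each has exactly $k$ vertices, because $m=i_k$.

The threads with the fixed labels correspond bijectively to the edges of the copy of $X$ between $V_m$ and $V_{m+1}$: an edge $uv$ gives the thread consisting of $P_u$, that edge, and $P_v$. So for at least $\delta DN$ edges $uv$ of this copy, $A_u\cup A_v$ is a red clique.

By Fact A, these edges contain a copy of every $(n,d)$-tree $T$. Replacing each vertex $x$ of the copy by $A_x$ gives a red $T\boxtimes K_k$. ∎

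## 3. Proof of Fact A

Steps 1 and 2 follow the standard route from local sparsity to expansion; see, for example, the appendix of [4]. Step 3 is the argument of Friedman and Pippenger [7].

**Step 1: small sets are sparse.** Choose the permutations independently and uniformly at random. We claim that, with positive probability,
$$\text{every set of $s$ vertices with } 1\le s\le 2(d+2)n \text{ spans fewer than $2s$ edges.}\tag{1}$$

Fix a set of $s$ vertices. There are at most $\binom{Ds}{2s}$ ways to choose $2s$ pairs $(x,a)$ with $x$ a left vertex of the set and $a\in[D]$. A random permutation maps $t$ given points into a given set of size at most $s$ with probability at most $(s/N)^t$. So all $2s$ chosen edges end in the set with probability at most $(s/N)^{2s}$.

Since $s\le N/(21D^2)$, the probability that (1) fails for a given $s$ is at most
$$\binom{2N}{s}\binom{Ds}{2s}\Big(\frac sN\Big)^{2s}
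\le\Big(\frac{2eN}{s}\cdot\frac{e^2D^2}{4}\cdot\frac{s^2}{N^2}\Big)^{s}
=\Big(\frac{e^3D^2s}{2N}\Big)^s<2^{-s}.$$
These probabilities sum to less than $1$. Fix $X$ satisfying (1).

**Step 2: dense subgraphs contain expanders.** Take a subgraph of $X$ with at least $\delta DN\ge 4(d+2)\cdot 2N$ edges. Repeatedly delete vertices of degree less than $4(d+2)$. This cannot remove all the edges, so it leaves a non-empty subgraph $Y$ of minimum degree at least $4(d+2)$.

For $S\subseteq V(Y)$, let $\Gamma(S)$ be the set of vertices adjacent in $Y$ to some vertex of $S$. Then
$$|\Gamma(S)|\ge(d+1)|S|\qquad\text{whenever }|S|\le 2n.\tag{2}$$
Otherwise $S\cup\Gamma(S)$ would have at most $(d+2)|S|$ vertices and span at least $2(d+2)|S|$ edges, contradicting (1).

**Step 3: expanders contain trees.** For a tree $F\subseteq Y$ and a set $S\subseteq V(Y)$, put
$$b_F(S)=|\Gamma(S)\setminus V(F)|-\sum_{x\in S}\big(d-\deg_F(x)\big),$$
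where $\deg_F(x)=0$ for $x\notin V(F)$. Call $F$ *extendable* if $b_F(S)\ge0$ whenever $|S|\le 2n$. By (2), a single vertex is extendable.

Suppose that $F$ is extendable and has fewer than $n$ vertices, and let $v\in V(F)$ satisfy $\deg_F(v)<d$. We show that a leaf can be attached at $v$ so that the tree stays extendable. Every $(n,d)$-tree can then be built in $Y$ one leaf at a time.

Call $S$ *tight* if $|S|\le 2n$ and $b_F(S)=0$. For $|S|\le 2n$, (2) gives $b_F(S)\ge|S|-|V(F)|$, so tight sets have fewer than $n$ elements. Also
$$b_F(S\cup S')+b_F(S\cap S')\le b_F(S)+b_F(S'),$$
because $\Gamma(S\cup S')=\Gamma(S)\cup\Gamma(S')$ and $\Gamma(S\cap S')\subseteq\Gamma(S)\cap\Gamma(S')$. If $S$ and $S'$ are tight, both terms on the left are non-negative, so $S\cup S'$ is tight. Hence the union $U$ of all tight sets not containing $v$ is tight (it may be empty).

Since $b_F(U\cup\{v\})\ge 0=b_F(U)$ and $\deg_F(v)<d$, the vertex $v$ has a neighbour $y\notin V(F)\cup\Gamma(U)$. Let $F'=F+vy$. Then
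$$b_{F'}(S)=b_F(S)-\mathbf 1_{y\in\Gamma(S)}+\mathbf 1_{v\in S}+\mathbf 1_{y\in S}.$$
For $|S|\le 2n$, this can be negative only if $S$ is tight, $v\notin S$ and $y\in\Gamma(S)$. But then $S\subseteq U$, contradicting $y\notin\Gamma(U)$. So $F'$ is extendable. ∎

## 4. Proof of Fact B

This is a version of the separator recursion of [5, 13], with no attempt to optimise the constants.

Recall that $H$ has treewidth at most $w$ if one can assign *bags* of at most $w+1$ vertices of $H$ to the nodes of a tree so that every edge lies in a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. Put
$$p=2\Delta(w+1),\qquad k=2\Delta p+p,\qquad d=\Delta k+2.$$
Throughout this section, $H$ has maximum degree at most $\Delta$ and treewidth at most $w$. Both conditions pass to subgraphs.

**Step 1: a separator.** *For every $S\subseteq V(H)$ there is a set $Z$ of at most $(w+1)|S|/p$ vertices such that each component of $H-Z$ contains at most $p$ vertices of $S$.*

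We use induction on $|S|$. If $|S|\le p$, take $Z=\emptyset$. Otherwise root the tree of bags. Choose a lowest node $t$ such that the union $U$ of the bags at or below $t$ contains more than $p$ vertices of $S$. Let $W$ be the bag at $t$.

A component of $H-W$ that meets $U$ is covered by the bags at or below a single child of $t$, so it contains at most $p$ vertices of $S$. All other components lie in $H-U$. Apply induction to $H-U$ and $S\setminus U$, and add $W$ to the resulting set. The size bound holds because $|W|\le w+1$ and $|S\setminus U|<|S|-p$.

**Step 2: the recursion.** *Suppose that $H$ is connected and that $S\subseteq V(H)$ satisfies $1\le|S|\le2\Delta p$. Then $V(H)$ has a partition into non-empty parts of size at most $k$, indexed by the nodes of a rooted tree, such that:*

* *the root part contains $S$;*
* *every node has at most $\Delta k$ children;*
* *every edge of $H$ lies inside a part or joins the parts of two adjacent nodes.*

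We use induction on $|V(H)|$. Step 1 gives a set $Z$ with $|Z|\le 2\Delta(w+1)=p$. Take $B=S\cup Z$ as the root part, so $1\le|B|\le k$. Since $H$ is connected, $H-B$ has at most $\Delta k$ components.

Let $C$ be one of them. Each neighbour of $C$ in $B$ either lies in $Z$ or is one of the at most $p$ vertices of $S$ in the component of $H-Z$ containing $C$. So $C$ has at most $2p$ neighbours in $B$. The set $S_C$ of vertices of $C$ with a neighbour in $B$ therefore satisfies $1\le|S_C|\le2\Delta p$.

Apply induction to each pair $(C,S_C)$, and make the resulting roots the children of the node indexing $B$. Every edge between $B$ and $C$ ends in $S_C$, so this partition has the required properties.

**Conclusion.** Apply Step 2 to each component of $H$, with $S$ a single vertex, and join the roots by a path. The resulting tree $T$ has at most $|V(H)|$ nodes and maximum degree at most $d$, and $H\subseteq T\boxtimes K_k$. ∎

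This completes the proof of Theorem 1.

## 5. Hypergraphs

The proof in Section 2 does not depend on the coloured objects being pairs. The *shadow graph* of a hypergraph joins two vertices if they lie in a common edge.

**Theorem 3.** *Fix $r\ge2$ and $q,\Delta,w\ge1$. For every $n$ there is an $r$-uniform hypergraph with $O(n)$ vertices and maximum degree $O(1)$ that has the following property. In every $q$-colouring of its edges, one colour class contains every $r$-uniform hypergraph on at most $n$ vertices whose shadow graph has maximum degree at most $\Delta$ and treewidth at most $w$.*

**Proof.** Take $k,d$ from Fact B, increasing $k$ if necessary so that $k\ge r$. By Ramsey's theorem, choose $R$ such that every $q$-colouring of the $r$-subsets of $[R]$ has a monochromatic $2k$-set. Define threads as in Section 2, and let the edges of the host be the $r$-sets of vertices that lie on a common thread. The host has $RN$ vertices and maximum degree at most $\binom{R-1}{r-1}D^{R-1}$.

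The same two pigeonhole steps give a colour, say red, and disjoint $k$-sets $A_x$ such that, for at least $\delta DN$ edges $uv$ of $X$, all $r$-subsets of $A_u\cup A_v$ are red. By Fact A, these edges contain every $(n,d)$-tree.

The shadow graph of a target hypergraph lies in $T\boxtimes K_k$ for some $(n,d)$-tree $T$. Each hyperedge is a clique of the shadow graph. As $T$ has no triangle, the hyperedge lies within the $k$-cliques of one vertex or of two adjacent vertices of $T$. Mapping these cliques onto the corresponding sets $A_x$ therefore gives a red copy of the target. ∎

Theorem 3 recovers the results of Letzter, Pokrovskiy and Yepremyan [12] that tight paths, their fixed powers, and the hypergraphs of $r$-cliques in fixed powers of bounded-degree trees have linear size-Ramsey number. It does not cover their results on long subdivisions.
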